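\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Uniquely $3$-colorable planar graphs have two triangles at distance at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mel'nikov and Steinberg asked in 1977 whether there is an integer $n_0$ such that a planar graph with at least four vertices, whose
triangles are pairwise at distance at least $n_0$, is never uniquely $3$-colorable. We prove that $n_0=2$ has this property.
The proof collapses $4$-faces around the triangles to strengthen the classical lower bound on the number of edges of a uniquely
$3$-colorable graph, and then compares the stronger bound with Euler's formula. The only smaller candidate, $n_0=1$, remains undecided.
\end{abstract}

\section{Introduction}

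The $3$-colorings of a planar graph are governed to a large extent by the number and the position of its triangles.
Gr\"otzsch~\cite{grotzsch} proved that a $3$-coloring exists if there are no triangles, and Aksenov~\cite{aksenov} showed
that three triangles can be allowed. Havel~\cite{havel} asked whether any number of triangles can be allowed, provided that they are far apart.
Distance three does not suffice, by a construction of Aksenov and Mel'nikov~\cite{am}.
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} proved that some constant distance does; their constant is very large.

There is a parallel line of research on uniqueness. A graph is \emph{uniquely $3$-colorable} if its chromatic number is three
and all its $3$-colorings have the same color classes. Chartrand and Geller~\cite{cg} proved that a uniquely $3$-colorable planar graph
with at least four vertices contains two triangles. Aksenov~\cite{aksunique} showed that it contains three if it has at least five vertices,
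and conjectured that two of the triangles always share an edge. Mel'nikov and Steinberg~\cite{ms} refuted this conjecture and
posed the analogue of Havel's problem: is there an integer $n_0$ such that a planar graph (with at least four vertices) whose triangles are
pairwise at distance at least $n_0$ cannot be uniquely $3$-colorable? They also asked whether $n_0$ could be as small as $1$.

The closest results that we know of are the following. Li, Zhu, Shao and Xu~\cite{lzsx} confirmed Aksenov's conjecture for graphs with at most four
triangles, and gave counterexamples with any number of triangles greater than five. Li, Matsumoto, Zhu, Xu and Jensen~\cite{lmzxj} proved that
some triangular face is always adjacent to a face of length at most five. Neither result bounds the distance between triangles when their number is
unrestricted. We show that $n_0$ exists and is at most two.

\begin{theorem}\label{thm-main}
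Every uniquely $3$-colorable planar graph with at least four vertices contains two distinct triangles that share a vertex or are joined by an edge.
\end{theorem}

Thus a planar graph with at least four vertices and with triangles at distance at least two from each other either has no $3$-coloring or has two essentially different ones.
Both outcomes occur, the first one by~\cite{am}. Theorem~\ref{thm-main} leaves only $1$ and $2$ as the possible values of the smallest $n_0$.
We do not decide between them.

Our approach comes from the work of Dvo\v{r}\'ak and Lidick\'y~\cite{dl} on precoloring extension in graphs with few triangles.
They simplify a graph by identifying opposite vertices of $4$-faces, which can only restrict its colorings, and they combine this reduction with a lower bound on
the density of critical graphs. Much of their effort goes into deciding which identifications are legal and controlling the triangles that arise.
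In our setting a coloring is given, and it tells us which vertices to identify. The resulting graph is used only for counting edges, so new triangles do no harm.

The density bound that we need is the well-known fact that a uniquely $3$-colorable graph with $n$ vertices has at least $2n-3$ edges.
By Euler's formula, this bound forces triangles to exist, but it says nothing about their distance. We show that each triangle with a certain
simple neighborhood raises the bound by one (Theorem~\ref{thm-edges}). We then show that every other triangle is compensated for
by long faces or by color changes in its vicinity. For this we count the angles at which three colors meet. This count is a form of the combinatorial
Poincar\'e index theorem of Glass~\cite{glass}.

The paper is organized as follows. Section~\ref{sec-rigid} collects the properties of the unique coloring, and in particular describes it around a triangular face.
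In Section~\ref{sec-collapse} we collapse the $4$-faces and obtain the improved bound on the number of edges.
Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}. Apart from standard facts about plane graphs, the argument is self-contained.

\section{Colorings of rigid graphs}\label{sec-rigid}

All graphs are finite and simple, and all colorings are proper and use the elements of $\mathbb{Z}_3$ as colors.
A graph is \emph{rigid} if it has a coloring and any two of its colorings differ by a permutation of the colors.
For graphs with at least three vertices, this is the same as being uniquely $3$-colorable.
We use repeatedly that rigidity is inherited in two situations.
\begin{itemize}
\item If $G$ is rigid and every coloring of a subgraph $H$ extends to $G$, then $H$ is rigid.
\item If $G$ is rigid and $H$ arises by identifying vertices that have the same color in a coloring of $G$ (and suppressing parallel edges), then $H$ is rigid.
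Indeed, $H$ has a coloring, and each of its colorings lifts to $G$.
\end{itemize}
Given a coloring $\varphi$, we direct each edge $uv$ from $u$ to $v$ if $\varphi(v)=\varphi(u)+1$.
Parts (a) and (c) of the following lemma are classical, see~\cite{cg,hhr}.

\begin{lemma}\label{lemma-basic}
Let $H$ be a rigid graph with $n\ge 2$ vertices, and let $\varphi$ be a coloring of $H$.
\begin{itemize}
\item[(a)] If $n\ge 3$, then all three colors are used, and any two color classes induce a connected subgraph. In particular, each vertex has neighbors of both other colors.
\item[(b)] If $n\ge 3$ and $S$ is a non-empty proper subset of $V(H)$, then some edge is directed into $S$ and some edge is directed out of $S$.
\item[(c)] $H$ has at least $2n-3$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $n\ge 3$. If a color were unused, we could give it to one of two vertices of the same color. If the subgraph induced by two color classes were
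disconnected, we could exchange these two colors in one of its components. In either case, the new coloring is not obtained from $\varphi$ by permuting the colors. This proves (a).

For (b), by passing to the complement of $S$ it suffices to find an edge directed into $S$. If there is none, then subtracting $1$ from the colors of the vertices of $S$ gives a coloring,
which must equal $\pi\circ\varphi$ for a permutation $\pi$. Each color is either fixed by $\pi$ or decreased by one, and both possibilities occur.
No permutation of $\mathbb{Z}_3$ has this property.

Finally, (c) is clear for $n=2$. For $n\ge3$, let the color classes have sizes $n_1$, $n_2$ and $n_3$. By (a), the number of edges is at least $\sum_{i<j}(n_i+n_j-1)=2n-3$.
\end{proof}

A plane graph is \emph{reduced} if it is $2$-connected, its minimum degree is at least three, no two adjacent vertices form a vertex cut, and
its triangles are pairwise at distance at least two. In a reduced graph every face is bounded by a cycle, and we identify the face with this cycle when convenient.

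\begin{lemma}\label{lemma-reduced}
If $G$ is a counterexample to Theorem~\ref{thm-main} with the smallest number of vertices, then every plane drawing of $G$ is reduced.
\end{lemma}
\begin{proof}
The triangles of $G$ are pairwise at distance at least two, and by minimality, every rigid subgraph of $G$ with at least three and fewer than $|V(G)|$ vertices is a triangle.

Let $v$ be a vertex of $G$. By Lemma~\ref{lemma-basic}(a), the vertices whose color differs from that of $v$ induce a connected subgraph,
and every other vertex has a neighbor in this subgraph. Hence $G-v$ is connected, and $G$ is $2$-connected.
If $v$ had degree two, then every coloring of $G-v$ would extend to $G$. So $G-v$ would be rigid, and hence a triangle, and $G$ would contain two triangles sharing an edge.

Suppose that the ends of an edge $uv$ form a vertex cut. Then $G=G_1\cup G_2$, where $G_1\cap G_2$ is the edge $uv$ and both graphs have at least three vertices.
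Any coloring of one of them extends to $G$, by permuting the colors in a coloring of the other. Hence both are rigid, and thus both are triangles, which is again a contradiction.
\end{proof}

Let $T=uvw$ be a triangular face of a reduced graph. We denote by $f_{uv}$ the face other than $T$ incident with the edge $uv$.

\begin{lemma}\label{lemma-side}
The face $f_{uv}$ has length at least four and is not incident with $w$. If its length is exactly four, then it is not incident with a vertex of any triangle other than $T$.
\end{lemma}
\begin{proof}
No other triangle contains $uv$, and so $|f_{uv}|\ge 4$. Suppose that $w$ is incident with $f_{uv}$. Since $u$ has degree at least three, the edge $uw$ is not in the boundary of $f_{uv}$.
Hence the path from $u$ to $w$ in this boundary that avoids $v$ has an internal vertex. A closed curve passing through $u$, $T$, $w$ and $f_{uv}$ separates this vertex from $v$,
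and so $\{u,w\}$ is a vertex cut, a contradiction. The last claim holds because all vertices of a $4$-face containing $uv$ are at distance at most one from $T$.
\end{proof}

From now on, $G$ is a rigid reduced plane graph and $\varphi$ is a fixed coloring of $G$. Let $xvx'$ be a path in the boundary of a face $f$.
We say that the \emph{angle} of $f$ at $v$ is \emph{flat} if $\varphi(x)=\varphi(x')$, and \emph{rainbow} otherwise.
Let $r(v)$ be the number of rainbow angles at a vertex $v$, and let $p(f)$ be the number of flat angles of a face $f$.

The number $r(v)$ counts the color changes in the cyclic sequence of the neighbors of $v$. It is therefore even, and by Lemma~\ref{lemma-basic}(a) it is at least two.
We say that $v$ is \emph{simple} if $r(v)=2$. The number $p(f)$ counts the changes in the direction of the edges along $f$, and so it is even as well.
By inspecting the colorings of short cycles, we see that
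\begin{itemize}
\item a triangular face has no flat angles,
\item a $4$-face has either two opposite flat angles, or four flat angles, and
\item a $5$-face has exactly two flat angles, and they are at adjacent vertices.
\end{itemize}

Consider again a triangular face $T=uvw$. We say that $u$ \emph{points to} the edge $uv$ if $u$ is simple and the angle of $f_{uv}$ at $u$ is rainbow.
In that case the two rainbow angles at $u$ are those of $T$ and $f_{uv}$, and thus
\begin{equation}\label{eq-point}
\text{all neighbors of $u$ other than $v$ have the color $\varphi(w)$.}
\end{equation}

\begin{lemma}\label{lemma-point}
Let $T$ be a triangular face of $G$. Each vertex of $T$ points to at most one edge of $T$, and no edge of $T$ is pointed to by both of its ends.
Furthermore, some edge of $T$ is pointed to by neither of its ends.
\end{lemma}
\begin{proof}
Let $T=uvw$. The faces $f_{uv}$ and $f_{uw}$ are distinct by Lemma~\ref{lemma-side}, and a simple vertex of $T$ has only one rainbow angle outside $T$. This gives the first claim.

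Suppose that both $u$ and $v$ point to $uv$. By (\ref{eq-point}) and Lemma~\ref{lemma-basic}(a), $u$ and $v$ are the only vertices of colors $\varphi(u)$ and $\varphi(v)$.
Then $w$ has degree two, a contradiction.

If each edge of $T$ is pointed to, then by the first claim we can assume that $u$ points to $uv$, $v$ points to $vw$, and $w$ points to $wu$.
The differences $\varphi(w)-\varphi(u)$, $\varphi(u)-\varphi(v)$ and $\varphi(v)-\varphi(w)$ are equal. Hence by (\ref{eq-point}), the edges between $V(T)$ and the rest of $G$
are either all directed into $V(T)$ or all directed out of it. This contradicts Lemma~\ref{lemma-basic}(b).
\end{proof}

\section{Collapsing $4$-faces}\label{sec-collapse}

A triangular face of $G$ is \emph{reducible} if its vertices can be labelled $s$, $y$ and $z$ so that
\begin{itemize}
\item[(R1)] $y$ points to $yz$, and $z$ is simple,
\item[(R2)] every face with a flat angle at $z$ has length four, and
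\item[(R3)] every face other than $f_{ys}$ with a flat angle at $y$ has length four.
\end{itemize}
Let us remark that nothing is assumed about the vertex $s$ or the length of the face $f_{ys}$.
The goal of this section is the following strengthening of Lemma~\ref{lemma-basic}(c).

\begin{theorem}\label{thm-edges}
Let $G$ be a rigid reduced plane graph with $n$ vertices and $m$ edges. If $G$ has $k$ reducible triangular faces, then $m\ge 2n-3+k$.
\end{theorem}
\begin{proof}
For each reducible face $T$, fix a labelling $s,y,z$ satisfying (R1)--(R3), and call $y$ and $z$ the \emph{marked} vertices of $T$.
By Lemma~\ref{lemma-point}, $z$ does not point to $yz$. As $z$ is simple, the angle of $f_{yz}$ at $z$ is flat. By (R2), $f_{yz}$ is a $4$-face, say $yzz'y'$.
We have $\varphi(y')=\varphi(s)$ and $\varphi(z')=\varphi(y)$. By Lemma~\ref{lemma-side}, the vertices $y'$ and $z'$ lie in no triangle, and in particular they are not marked.

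We \emph{select} all flat angles at $y$ except for the angle of $f_{ys}$, and all flat angles at $z$ except for the angle of $f_{yz}$. We do this for every reducible face.
A face is \emph{collapsed} if it has a selected angle. Let $q$ be the number of collapsed faces; by (R2) and (R3), all of them have length four.

Suppose that a collapsed face has selected angles at two vertices. These cannot be the two marked vertices $y$ and $z$ of the same triangle. Indeed, if $y$ and $z$ were consecutive on the face,
then the face would be $f_{yz}$, whose angles at $y$ and $z$ are not selected; and if they were opposite, then the edge $yz$ would lie in two triangles.
Hence the two vertices belong to different triangles, and so they are opposite on the face.
Consequently, each collapsed face can be written as $x_1x_2x_3x_4$, where $\varphi(x_1)=\varphi(x_3)$ and its selected angles are at $x_2$, at $x_4$, or at both.

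Let $G'$ be obtained from $G$ by identifying $x_1$ with $x_3$ in each collapsed face and suppressing parallel edges. The graph $G'$ is rigid and has at least $n-q$ vertices.
We refer to the vertices of $G'$ by the names of their preimages.

Let us describe $G'$ near a reducible face $T=syz$. Every vertex involved in an identification is a neighbor of a marked vertex, along an edge of a selected angle.
The only marked neighbor of $y$ is $z$ and vice versa, and the edge $yz$ belongs to no selected angle. Hence $y$ and $z$ are not identified with any other vertex.
The neighbors of $y$ other than $s$ and $z$ are consecutive around $y$ and all angles between them are selected, so all of them are identified with $y'$.
The neighbors of $z$ other than $y$ form a sequence starting with $z'$ and ending with $s$, and all angles between its consecutive members are selected, except for one rainbow angle.
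So each of them is identified with $z'$ or with $s$. We conclude that
\begin{equation}\label{eq-nbrs}
N_{G'}(y)=\{s,y',z\}\quad\text{and}\quad N_{G'}(z)=\{s,z',y\},
\end{equation}
where $s$ and $y'$ may coincide.

Let $H$ be obtained from $G'$ by deleting all $2k$ marked vertices. We claim that every coloring $\psi$ of $H$ extends to $G'$. By (\ref{eq-nbrs}), the reducible faces can be treated independently.
Note that $y'z'\in E(H)$, and so $\psi(y')\neq\psi(z')$. If $\psi(y')=\psi(s)$, we color $z$ and then $y$ greedily. If $\psi(z')=\psi(s)$, we color $y$ and then $z$.
Otherwise $s$, $y'$ and $z'$ have three different colors, and we give $y$ the color $\psi(z')$ and $z$ the color $\psi(y')$.
This proves the claim, and thus $H$ is rigid. It has at least two vertices (the vertices $y'$ and $z'$ if $k>0$, while $H=G$ if $k=0$), and
\begin{equation}\label{eq-vertices}
|V(H)|\ge n-q-2k.
\end{equation}

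It remains to count the edges of $H$. Let $L$ be the auxiliary multigraph with vertex set $E(G)$, in which for each collapsed face $x_1x_2x_3x_4$ we link
$x_1x_2$ with $x_3x_2$, and $x_1x_4$ with $x_3x_4$. Then $L$ has $2q$ links, and each edge of $G$ is in at most one link for each of its two incident faces.
All edges of $G$ in the same component of $L$ become the same edge of $G'$.

We claim that $L$ is a forest. Suppose that $Z\subseteq E(G)$ is the vertex set of a cycle in $L$, possibly of length two. Each edge in $Z$ is linked to another edge in $Z$ within both of its incident faces.
Hence the boundary of every face contains an even number of edges of $Z$. By planarity, $Z$ is the set of all edges between some non-empty proper subset $S$ of $V(G)$ and its complement.
Consider two linked edges $x_1x_2$ and $x_3x_2$ in $Z$. The vertices $x_1$ and $x_3$ are on the same side of this cut, and they have the same color.
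So the two edges are either both directed into $S$ or both directed out of $S$. Following the cycle, we see that all edges of $Z$ cross the cut in the same direction, contrary to Lemma~\ref{lemma-basic}(b).

Therefore $L$ has exactly $m-2q$ components. Next, we show that for each reducible face $T=syz$, the five edges
$$sy,\quad yy',\quad yz,\quad zz',\quad zs$$
lie in five different components of $L$. The faces $T$, $f_{ys}$ and $f_{yz}$ are not collapsed: they have no selected angle at $y$ or $z$ (recall that $f_{ys}$ is not incident with $z$),
and by Lemma~\ref{lemma-side}, those of length four are not incident with other marked vertices. Hence $sy$ and $yz$ are isolated in $L$.
The other three edges join three different pairs of colors, and so they become different edges of $G'$.

By (\ref{eq-nbrs}), no edge of $G'$ joins marked vertices of different triangles. So the components found for different reducible faces are different as well.
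None of these $5k$ components gives an edge of $H$, and thus
$$|E(H)|\le m-2q-5k.$$
Together with (\ref{eq-vertices}) and Lemma~\ref{lemma-basic}(c), this yields
$$m-2q-5k\ge 2(n-q-2k)-3,$$
that is, $m\ge 2n-3+k$.
\end{proof}

\section{Graphs with distant triangles}\label{sec-main}

We now use Euler's formula to show that the bound of Theorem~\ref{thm-edges} can never hold.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ be a counterexample with the smallest number of vertices, drawn in the plane, and let $\varphi$ be its coloring. By Lemma~\ref{lemma-reduced}, $G$ is reduced.
Let $n$ and $m$ be the numbers of its vertices and edges, and let $k$ be the number of its reducible triangular faces. Assign the charge
$$\frac{r(v)}{2}-1\quad\text{to each vertex $v$, and}\qquad |f|+\frac{p(f)}{2}-5\quad\text{to each face $f$.}$$
All charges are integers. Each of the $2m$ angles is either rainbow or flat, the lengths of the faces add up to $2m$, and there are $m-n+2$ faces.
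Hence the total charge is
$$m-n+2m-5(m-n+2)=4n-2m-10.$$
By Theorem~\ref{thm-edges},
\begin{equation}\label{eq-total}
\text{the total charge is at most $-4-2k$.}
\end{equation}

Each triangular face has charge $-2$. We move charge to every triangular face $T$ according to the following rules.
\begin{itemize}
\item[(D1)] Each vertex of $T$ that is not simple sends $1$ to $T$.
\item[(D2)] Each face of length at least five that has a flat angle at some vertex of $T$ sends $1$ to $T$.
\item[(D3)] Each $4$-face that shares an edge with $T$ and has four flat angles sends $1$ to $T$.
\end{itemize}

Let us first verify that the vertices and the non-triangular faces end with non-negative charge. A simple vertex has charge $0$ and sends nothing.
Any other vertex has charge at least $1$ and lies in at most one triangle.
A $4$-face with two flat angles has charge $0$ and sends nothing. A $4$-face with four flat angles has charge $1$, and it sends charge at most once by Lemma~\ref{lemma-side}.
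A $5$-face has charge $1$. Its two flat angles are at adjacent vertices, which cannot belong to different triangles, and so it also sends charge at most once.

Let $f$ be a face of length at least six. For each triangle to which $f$ sends charge, choose a vertex of this triangle at which $f$ has a flat angle.
The chosen vertices are distinct and pairwise non-adjacent, and thus $f$ sends at most $\min(p(f),|f|/2)$.
If $p(f)\le 2$, then the charge of $f$ is at least $1+p(f)/2\ge p(f)$. If $p(f)\ge 4$, then it is at least $|f|-3\ge |f|/2$. In both cases $f$ can afford what it sends.

Now consider a triangular face $T$. By (D2) and (D3),
\begin{equation}\label{eq-both}
\text{if $uv$ is an edge of $T$ and $f_{uv}$ has flat angles at both $u$ and $v$, then $f_{uv}$ sends $1$ to $T$.}
\end{equation}
We claim that if $T$ receives less than $2$, then it receives exactly $1$ and is reducible. We distinguish two cases.

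Suppose first that a vertex $s$ of $T$ is not simple. Then $T$ receives $1$ from $s$, and nothing else. In particular, the other two vertices $y$ and $z$ of $T$ are simple.
By (\ref{eq-both}), the face $f_{yz}$ has a rainbow angle at one of them, say at $y$. Thus (R1) holds. Since (D2) does not apply to $T$, (R2) and (R3) hold as well.

Suppose now that all vertices of $T$ are simple. By Lemma~\ref{lemma-point}, we can write $T=abc$ so that neither $a$ nor $b$ points to $ab$.
Then $f_{ab}$ has flat angles at $a$ and $b$, and by (\ref{eq-both}) it sends $1$ to $T$. No other face sends anything to $T$.
The faces $f_{ac}$ and $f_{bc}$ are different from $f_{ab}$ by Lemma~\ref{lemma-side}. Hence (\ref{eq-both}) shows that each of the edges $ac$ and $bc$ is pointed to by one of its ends.
As $c$ points to at most one edge, we can assume by symmetry that $a$ points to $ac$. Let $y=a$, $z=c$ and $s=b$, so that (R1) holds and $f_{ys}=f_{ab}$.
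By (D2), every face other than $f_{ys}$ with a flat angle at $y$ or $z$ has length four. This gives (R3). It also gives (R2), since $f_{ys}$ is not incident with $z$ by Lemma~\ref{lemma-side}.

This proves the claim. Hence every reducible triangular face ends with charge at least $-1$, and all other faces and all vertices end with non-negative charge.
The total charge is therefore at least $-k$, which contradicts (\ref{eq-total}).
\end{proof}

Let us remark on what prevents this argument from giving $n_0=1$. If two disjoint triangles are joined by an edge, then the collapses made around one of them can affect the marked vertices of the other.
Moreover, the ends of the joining edge can carry the two flat angles of a $5$-face, which then cannot pay for both triangles.
We do not know whether every uniquely $3$-colorable planar graph with at least four vertices contains two triangles with a common vertex.

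\end{document}
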